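\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PLoS{{PL}_+ S^1}
\newcommand\rot{\operatorname{rot}}

\title[A PL circle homeomorphism containing its mirror image]
{A piecewise linear homeomorphism of the circle which contains its own mirror image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belk, Hyde, and Moore answered a question of Calegari by exhibiting a piecewise
linear circle homeomorphism $f$ with rational coefficients, slopes
$\frac{3}{2}$, $\frac{2}{3}$, and $1$, and rotation number $\sqrt{2}-1$.
We give a short proof of their theorem directly from the definition of the
rotation number.
The point is that the first return map of $f$ to the middle half of $[0,1)$ is
a mirror image of $f$ at half scale.
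The same argument applies to a one-parameter family which joins $f$ to a rigid
rotation and contains infinitely many further counterexamples.
\end{abstract}

\maketitle

Let $g$ be an orientation preserving homeomorphism of $S^1 = \R/\Z$.
We regard $g$ as a bijection of $[0,1)$ and write $\widetilde{g}:\R \to \R$ for
the lift with $\widetilde{g}(0) = g(0)$.
Poincar\'e showed that
\begin{equation} \label{limit}
\lim_{n \to \infty} \frac{\widetilde{g}^{\,n}(x)}{n}
\end{equation}
exists and is the same for every $x \in \R$.
Its value modulo $1$ is the \emph{rotation number} $\rot(g)$.
This is the only fact about circle homeomorphisms which our proofs will use.

In the group $\PLoS$ of those $g$ which are piecewise linear, arithmetic
conditions can force $\rot(g)$ to be rational.
Ghys and Sergiescu \cite{GhysSergiescu} discovered that this happens throughout
Thompson's group $T$.
More generally, it happens whenever $g$ preserves the rationals and all of its
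slopes are powers of one integer, by work of Liousse
\cite{Liousse, Liousse_Thompson-Stein}, Calegari \cite{Calegari}, and Kleptsyn
(unpublished).
Examples of Boshernitzan \cite{Boshernitzan} show that arbitrary rational slopes
cannot be allowed.
Calegari \cite[Question 4.6]{Calegari} asked about the intermediate case, in
which the slopes are powers of one rational number.
Belk, Hyde, and Moore found the following counterexample.

\begin{thm} \cite{BHM} \label{main}
If $f \in \PLoS$ is given by
\[
f (t) :=
\begin{cases}
\frac{3}{2} t + \frac{3}{8} & \textrm{ if } 0 \leq t < \frac{1}{4} \\[3pt]
\frac{2}{3} t + \frac{7}{12} & \textrm{ if } \frac{1}{4} \leq t < \frac{5}{8} \\[3pt]
t - \frac{5}{8} & \textrm{ if } \frac{5}{8} \leq t < 1,
\end{cases}
\]
then $\rot(f) = \sqrt{2}-1$.
\end{thm}
\noindent
From this and \cite{F-obstruction} they deduced that the group $F_{\frac{2}{3}}$
is not isomorphic to a subgroup of Thompson's group $F$.

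The proof in \cite{BHM}, which is the only earlier one we know of, uses a
renormalization $g \mapsto g^*$, where $g^*$ is the rescaled first return map of
$g^{-1}$ to $[0,g(0))$.
One computes a second homeomorphism $f^*$ from $f$, and then computes
$f^{**} = f$ from $f^*$.
The theorem follows from a general recursion relating $\rot(g)$ to $\rot(g^*)$,
which is verified there for rational rotation numbers and left to the reader for
irrational ones.

The purpose of this note is to give a simpler proof.
The first return map of $f$ to the interval $(\frac{1}{4},\frac{3}{4}]$ turns out
to be $f$ itself, reflected and halved.
A single computation, with no second homeomorphism, therefore suffices.
It gives one functional equation for $f$, and iterating this equation along an
orbit shows that $\theta = \rot(f)$ satisfies $(2+\theta)\theta = 1$.
We do not need the general recursion, periodic points, or any distinction between
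rational and irrational rotation numbers.

The idea of obtaining $\rot(f)$ from a self-similarity belongs to Belk, Hyde,
and Moore, who trace it to Lanford.
Rescaling a return map by a negative factor has been part of the renormalization
theory of circle maps since \cite{FKS} and \cite{ROSS}, and
Proposition~\ref{count} below is an instance of the classical link between return
maps and continued fractions.
What is new here, as far as we know, is the interval on which $f$ reproduces
itself in one step, and the family of examples in Theorem~\ref{family}.

\subsection*{A functional equation which determines the rotation number}

For $t \in [0,1)$, define $w(t) \in \{0,1\}$ by $\widetilde{g}(t) = g(t) + w(t)$.
Thus $w(t) = 1$ when $g$ wraps $t$ around the end of $[0,1)$, and $w(t)=0$
otherwise.

\begin{prop} \label{count}
Let $g$ be an orientation preserving homeomorphism of $S^1$.
If there is a bounded function $h:[0,1) \to \R$ such that
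\begin{equation} \label{mirror}
\widetilde{g}^{\,2+w(t)}(h(t)) = h(g(t)) + 1
\qquad \textrm{for all } t \in [0,1),
\end{equation}
then $\rot(g) = \sqrt{2}-1$.
\end{prop}

\begin{proof}
Write $\widetilde{g}^{\,n}(0) = t_n + p_n$ with $t_n \in [0,1)$ and $p_n \in \Z$,
so that $t_{n+1} = g(t_n)$ and $p_{n+1} = p_n + w(t_n)$.
Then
\[
\widetilde{g}^{\,2n+p_n}(h(0)) = h(t_n) + n
\]
for all $n \geq 0$.
Indeed this is trivial for $n=0$, and by (\ref{mirror}) we pass from $n$ to $n+1$
by applying $\widetilde{g}^{\,2+w(t_n)}$ to both sides.
If $\theta \geq 0$ is the limit (\ref{limit}), then $p_n/n \to \theta$, and hence
\[
(2+\theta)\theta
= \lim_{n \to \infty} \frac{2n+p_n}{n} \cdot
  \frac{\widetilde{g}^{\,2n+p_n}(h(0))}{2n+p_n}
= \lim_{n \to \infty} \frac{h(t_n)+n}{n} = 1.
\]
Therefore $\theta = \sqrt{2}-1$.
\end{proof}

\subsection*{A mirror image at half scale}

\begin{proof}[Proof of Theorem \ref{main}]
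We check that $f$ satisfies (\ref{mirror}) with
$h(t) := \frac{3}{4} - \frac{1}{2}t$.
To clear denominators, multiply all coordinates by $16$.
Then $h(x) = 12 - \frac{1}{2}x$, the right side of (\ref{mirror}) becomes
$28 - \frac{1}{2}f(x)$, and on $[0,20]$ the lift $\widetilde{f}$ interpolates
linearly between the values
\[
0 \mapsto 6, \qquad 4 \mapsto 12, \qquad 10 \mapsto 16, \qquad
16 \mapsto 22, \qquad 20 \mapsto 28.
\]
The following table has a row for each interval $I$ in the definition of $f$.
Every arrow is one application of $\widetilde{f}$ to an interval on which it is
linear.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l}
I & f(I) & w & h(I) \textrm{ and its next } 2+w \textrm{ images} \\ \hline
{[0,4)}   & [6,12)  & 0 & (10,12] \to (16,18] \to (22,25] \\
{[4,10)}  & [12,16) & 0 & (7,10] \to (14,16] \to (20,22] \\
{[10,16)} & [0,6)   & 1 & (4,7] \to (12,14] \to (18,20] \to (25,28]
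\end{array}
\]
Each row ends with the interval $28 - \frac{1}{2}f(I)$.
Thus the two sides of (\ref{mirror}) are decreasing affine maps of $I$ onto the
same interval, and so they are equal.
Proposition~\ref{count} now gives $\rot(f) = \sqrt{2}-1$.
\end{proof}

\subsection*{A family joining $f$ to a rotation}

The proof of Theorem \ref{main} is complete, but it is worth seeing that the
scale factor $\frac{1}{2}$ can be replaced by any $k \in (0,1)$.
We use the coordinate $x = 2t-1$, which is centered at the fixed point of $h$ and
identifies the circle with $[-1,1)$.
Let $g_k \in \PLoS$ be the homeomorphism whose lift interpolates linearly between
the values
\[
-1 \mapsto -k^2, \qquad -k \mapsto k, \qquad k^2 \mapsto 1, \qquad
1 \mapsto 2-k^2, \qquad 2-k \mapsto 2+k.
\]
The successive slopes are $q$, $q^{-1}$, $1$, and $q$, where
\[
q := \frac{k(1+k)}{1-k}.
\]

\begin{thm} \label{family}
For every $0 < k < 1$, we have $\rot(g_k) = \sqrt{2}-1$.
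\end{thm}

\begin{proof}
Take $h(x) := -kx$, so that the right side of (\ref{mirror}) becomes
$2 - k g_k(x)$.
Set $u := 1-k+k^2$ and note that $k < u < 1$.
On $[k^2,1]$ the lift adds $1-k^2$, so it sends $k$ to $2-u$ and $u$ to $2-k$.
Since $q(1-u) = k^2+k^3$, it also sends $-k^3$ to $u$ and $2-u$ to $2+k^3$.
The table is now:
\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|l}
I & g_k(I) & w & h(I) \textrm{ and its next } 2+w \textrm{ images} \\ \hline
{[-1,-k)}  & [-k^2,k)  & 0 & (k^2,k] \to (1,2-u] \to (2-k^2,2+k^3] \\
{[-k,k^2)} & [k,1)     & 0 & (-k^3,k^2] \to (u,1] \to (2-k,2-k^2] \\
{[k^2,1)}  & [-1,-k^2) & 1 & (-k,-k^3] \to (k,u] \to (2-u,2-k] \to (2+k^3,2+k]
\end{array}
\]
Every arrow is linear and each row ends with $2 - k g_k(I)$.
As before, (\ref{mirror}) holds and Proposition~\ref{count} applies.
\end{proof}

\subsection*{Some concluding remarks}

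\begin{enumerate}

\item
The homeomorphism $g_{\frac{1}{2}}$ is $f$, and $g_{\frac{1}{3}}$ is the
homeomorphism $f^*$ of \cite{BHM}.
So the two maps which are exchanged by the renormalization of \cite{BHM} are each
self-similar in one step.

\item
If $k = \sqrt{2}-1$, then $q=1$ and $g_k$ is a rigid rotation.
Theorem \ref{main} can thus be explained by saying that the familiar
self-similarity of this rotation persists along a rationally parametrized curve
in $\PLoS$, on which $f$ is a rational point.

\item
Every rational $k \in (0,1)$ gives a counterexample to Calegari's question, with
slopes which are powers of $q$.
Since $k^2+(1+q)k-q=0$, the values which occur are exactly the rationals $q>0$
for which $q^2+6q+1$ is the square of a rational.
These are dense in $(0,\infty)$, because $k \mapsto q$ maps $(0,1)$ continuously
onto $(0,\infty)$.

\end{enumerate}

\end{document}
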